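# Minimal growth rates of cocompact hyperbolic Coxeter groups in dimensions six and eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cocompact hyperbolic Coxeter groups of minimal growth rate were known in dimensions at most five. We determine them in dimensions six and eight, and show that they are the only two cocompact Coxeter groups in any dimension $n\ge 6$ with growth rate below $5/2$. The main step is a gap theorem: a compact Coxeter $n$-polytope with at least $n+4$ facets has growth rate at least $5/2$.

## 1. Introduction

Let $P\subset\mathbb H^n$ be a compact Coxeter polytope with $N$ facets, and let $(W,S)$ be its reflection group. If $a_k$ is the number of elements of length $k$, the *growth rate* is $\tau(P)=\lim a_k^{1/k}$. Let $\tau_n$ be the infimum of $\tau(P)$ in dimension $n$. Compact Coxeter polytopes are known to exist only for $n\le8$ (see [GZ]).

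**Previous results.** The minimum and its unique minimiser were known for $n\le5$.

| $n$ | minimiser | $\tau_n$ | reference |
|---|---|---|---|
| 2 | $[7,3]$ | 1.176… | Hironaka [Hi] |
| 3 | $[3,5,3]$ | 1.350… | Kellerhals–Kolpakov [KK] |
| 4 | $[5,3,3,3]$ | 1.199… | Bredon–Kellerhals [BK] |
| 5 | prism based on $[5,3,3,3,3]$ | 1.647… | Bredon–Kellerhals [BK] |

Bredon [Br] later solved the analogous problem for non-cocompact groups of finite covolume for $n\le9$. To my knowledge, the cocompact problem was open in every dimension $n\ge6$.

**New results.** Let $P_6\subset\mathbb H^6$ and $P_8\subset\mathbb H^8$ be the compact polytopes with the diagrams below. Unlabelled edges have label 3, and a dotted edge has label $\infty$. Both appear in Tumarkin's list [Tu], and $P_8$ is due to Bugaenko [Bu].

```
P6:  1 -(5)- 2 --- 3 --- 4 --- 5 --- 6 -(10)- 7
                         |           |
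                         a . . . . . b

P8:  1 -(5)- 2 --- 3 --- 4 --- 5 --- 6 --- 7 --- 8 -(5)- 9
                         |           |
                         a . . . . . b
```

**Theorem 1.** *The only compact hyperbolic Coxeter polytopes of dimension $n\ge6$ with growth rate less than $5/2$ are $P_6$ and $P_8$. They satisfy*
$$\tau(P_8)<\tfrac{100}{41}\le\tau(P_6)<\tfrac52 .$$
*In particular:*

1. *The group of $P_6$ is the unique cocompact Coxeter group of minimal growth rate in $\mathbb H^6$.*
2. *The group of $P_8$ is the unique cocompact Coxeter group of minimal growth rate in $\mathbb H^8$. It is also the unique minimiser over all dimensions $n\ge6$ taken together.*
3. *$\tau_8<\tau_6<\tau_7$.*

Numerically, $\tau_8\approx2.42$ and $\tau_6\approx2.48$. These two approximations are not used below.

**Theorem 2.** *A compact Coxeter polytope $P\subset\mathbb H^n$ with $N\ge n+4$ facets satisfies $\tau(P)\ge5/2$.*

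The corresponding bound in [BK] is $1.722\ldots$, which is too small to identify the minimiser in dimension 6 or 8. Theorem 2 also strengthens [BK] in dimensions 4 and 5: every polytope with growth rate below $5/2$ belongs to the known finite lists with $N\le n+3$.

I do not determine $\tau_7$. Section 7 shows that $5/2\le\tau_7<100/29$, and that any competitor of Bugaenko's 7-polytope has 12, 13 or 14 facets.

As in [BK], the proof treats polytopes with few facets by classification, and the others by starting from two dotted edges. The additional ingredients are an inequality for parabolic quotients (Lemma 3) and a lower bound on the number of neighbours of a subdiagram (Lemma 4). The recent classification of 6-polytopes with ten facets [Mc] is not needed.

All decimals in the proofs come from substituting a rational number into an explicit formula. Lower bounds are rounded down. Other values have error less than one unit in the last digit.

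## 2. Notation and quoted results

We identify $S$ with the set of nodes of the Coxeter diagram, whose labels are $m_{st}$. Two nodes are *neighbours*, written $s\sim t$, if $m_{st}\ge3$. The edge is *dotted* if $m_{st}=\infty$. For $U\subset S$, let $\partial U$ be the set of nodes outside $U$ that have a neighbour in $U$. We write $J+v$ for $J\cup\{v\}$ and $J-v$ for $J\setminus\{v\}$.

We use three facts about compact Coxeter polytopes.

**(F1)** [V] The outer unit normals $e_s\in\mathbb R^{n,1}$ satisfy $\langle e_s,e_t\rangle=-\cos(\pi/m_{st})$ if $m_{st}<\infty$, and $\langle e_s,e_t\rangle<-1$ if $m_{st}=\infty$.

**(F2)** [FT1, FT2] If $N\ge n+4$, the diagram has at least two dotted edges.

**(F3)** [La, Ka, E1, E2, Tu] There are exactly four polytopes with $n\ge6$ and $N\le n+3$. They are $P_8$, $P_6$ and the following two 6-polytopes (see [Tu, Tables 4.8 and 4.9]).

- $P_6'$ is the double of $P_6$ along facet 7. To get its diagram from that of $P_6$, delete node 7 and add a node $6'$ with $m_{56'}=m_{b6'}=3$ and $m_{66'}=5$.
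- $P_6''$ has a path $1,\dots,7$ with labels $5,3,3,3,3,5$, and two further nodes $a,b$ with $m_{a2}=m_{b6}=4$ and $m_{ab}=\infty$.

Now let $(W,S)$ be any Coxeter system of finite rank. For $J\subset S$ put
$$W_J(x)=\sum_{g\in W_J}x^{\ell(g)},\qquad F_J=1/W_J(x).$$
Numerical values of $x$ always lie in $(0,1)$. Since $a_{k+l}\le a_ka_l$, we have $a_k\ge\tau^k$. Hence
$$W_S(x)<\infty\iff x\tau<1. \tag{1}$$

Put $[k]=1+x+\dots+x^{k-1}$. A finite Coxeter group with degrees $d_i$ has growth series $\prod[d_i]$. For an irreducible Weyl group, the associated affine group has series $\prod[d_i]/(1-x^{d_i-1})$. Call $T$ *spherical* if $W_T$ is finite, and then put $\omega_T=1/W_T(1/x)$. Steinberg's formula is
$$F_J=\sum_{T\subset J\text{ spherical}}(-1)^{|T|}\omega_T. \tag{2}$$
See [Hu] for these three formulas. Grouping the terms by the component of $T$ that contains a node $v\notin J$ gives
$$F_{J+v}=F_J+\sum_C(-1)^{|C|}\,\omega_C\,F_{J\setminus(C\cup\partial C)}, \tag{3}$$
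where $C$ runs over the connected spherical subsets of $J+v$ containing $v$.

## 3. Parabolic quotients

For $v\notin J$ define
$$Q(v|J)=\frac{W_{J+v}(x)}{W_J(x)},\qquad R(v|J)=Q(v|J)-1 .$$
The series $Q(v|J)$ counts, by length, the elements of $W_{J+v}$ with no right descent in $J$. So $R(v|J)$ counts the nontrivial elements all of whose reduced words end in $v$.

The first lemma is a version of Terragni's monotonicity theorem [Te] for quotients.

**Lemma 1.** *The coefficients of $Q(v|J)$ do not decrease when nodes are added to $J$ or labels are increased. Consequently the same holds for $W_J(x)$.*

*Proof.* The claim about adding nodes is clear from the description above.

Let $W'$ have labels $m'_{st}\ge m_{st}$. Suppose a braid move of $W'$ applies to a word that is reduced in $W$. The word then contains an alternating factor of length $m'_{st}$. This forces $m'_{st}=m_{st}$, so the move is also a braid move of $W$. Thus the $W'$-braid class of a $W$-reduced word is contained in its $W$-braid class.

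Choose one reduced word for each element counted by $R(v|J)$ in $W$. By Tits' solution of the word problem [BB, Theorem 3.3.1], these words are reduced in $W'$ and represent distinct elements of $W'$. Moreover, all reduced words of those elements end in $v$.

The last assertion follows because $W_J(x)$ is a product of series $Q$. ∎

The second lemma is the standard formula for an amalgamated product.

**Lemma 2.** *Let $a,b\notin J$ and $m_{ab}=\infty$. Then*
$$F_{J+a+b}=F_{J+a}+F_{J+b}-F_J. \tag{4}$$
*If $W_{J+a}(x)$ and $W_{J+b}(x)$ are finite, the following are equivalent:*

- *$W_{J+a+b}(x)<\infty$;*
- *$R(a|J)R(b|J)<1$;*
- *the right side of (4) is positive at $x$.*

*Proof.* No spherical set contains both $a$ and $b$, so (2) gives (4). Identity (4) can be rewritten as
$$W_{J+a+b}=W_J\,Q(a|J)\,Q(b|J)\sum_{k\ge0}\big(R(a|J)R(b|J)\big)^k .$$
All series here have nonnegative coefficients, so the first two conditions are equivalent. The right side of (4) equals $F_J\,(1-R(a|J)R(b|J))/(Q(a|J)Q(b|J))$, which gives the equivalence with the third. ∎

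**Lemma 3.** *If $v,w\notin J$ and $v\sim w$, then, coefficientwise,*
$$R(v|J+w)\ge R(v|J)\,Q(w|J).$$

*Proof.* Let $g\in W_{J+v}$ be counted by $R(v|J)$, and let $z\in W_{J+w}$ be counted by $Q(w|J)$. The element $z$ has no right descent in $J+v$, so it is the shortest element of $zW_{J+v}$. Hence $(z,g)\mapsto zg$ is injective, $\ell(zg)=\ell(z)+\ell(g)$, and $v$ is the only right descent of $zg$ in $J+v$.

It remains to show that $w$ is not a right descent of $zg$. This means that the root $zg\alpha_w$ is positive in the standard geometric representation.

Write $g=s_k\cdots s_1$ reduced, so that $s_1=v$, and put $\beta_i=s_i\cdots s_1\alpha_w$. Then
$$\beta_i-\beta_{i-1}=-2\,(s_1\cdots s_{i-1}\alpha_{s_i},\,\alpha_w)\,\alpha_{s_i}.$$
The root $s_1\cdots s_{i-1}\alpha_{s_i}$ is positive and supported on $J+v$, so its product with $\alpha_w$ is at most $0$. For $i=1$ the product is negative, since $v\sim w$. Therefore $g\alpha_w$ has positive $\alpha_v$-coefficient. The element $z\in W_{J+w}$ does not change that coefficient, so $zg\alpha_w$ is positive. ∎

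## 4. The diagram near two dotted edges

In this section $S$ is the diagram of a compact Coxeter polytope $P\subset\mathbb H^n$ with $N$ facets. The next lemma uses standard Gram matrix arguments going back to Vinberg [V].

**Lemma 4.**

1. *Any two disjoint dotted edges are joined by an edge.*
2. *Suppose $U\subset S$ contains a dotted edge, $|U|\le4$, and $U$ is not the union of two disjoint dotted edges. Then $|\partial U|\ge N-n-1$.*

*Proof.* If $ab$ is dotted, then $e_a+e_b$ has negative norm. Two vectors of negative norm in $\mathbb R^{n,1}$ are never orthogonal. This proves the first part.

For the second part, consider any nontrivial linear relation among the normals. Write it as
$$y=\sum_{s\in U^+}c_se_s=\sum_{s\in U^-}c_se_s,$$
with $U^+,U^-$ disjoint and all $c_s>0$. An interior point of $P$ has negative product with every $e_s$. So both sets are nonempty and $y\ne0$. Multiplying the two expressions for $y$ gives $\langle y,y\rangle\le0$. Thus neither $U^+$ nor $U^-$ spans a positive definite subspace. In particular, each has at least two elements, and has exactly two only if it is a dotted edge.

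It follows that the normals of $U$ are linearly independent. Their span contains a vector of negative norm, so its orthogonal complement is positive definite, of dimension $n+1-|U|$. The normals of $S\setminus(U\cup\partial U)$ lie in this complement. By the previous paragraph they are independent too. Hence $N-|U|-|\partial U|\le n+1-|U|$. ∎

When a subset $K\subset S$ is fixed and $v\notin K$, write $Q_v=Q(v|K)$ and $R_v=R(v|K)$. Let $\nu_v$ be the number of neighbours of $v$ in $K$. Define
$$\mu(\rho,\rho')=\frac{\rho\,(1+\rho')}{(1-\rho\rho')\sqrt{1+\rho+\rho^2}}\qquad(\rho,\rho'>0,\ \rho\rho'<1).$$
This function is increasing in both variables.

**Lemma 5.** *Suppose $W_S(x)<\infty$.*

*(A) Let $ab$ and $bc$ be distinct dotted edges, and let $K=S\setminus\{a,b,c\}$. Then*
$$Q_a\,(1-1/Q_b)\,Q_c<1. \tag{5}$$

*(B) Let $ab$ and $cd$ be disjoint dotted edges, and let $K=S\setminus\{a,b,c,d\}$. For each of these four nodes $v$, let $v'$ be the other end of its edge, and put $\mu_v=\mu(R_v,R_{v'})$. Then*
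$$\sum_{v\in\{a,b\},\ w\in\{c,d\},\ v\sim w}\mu_v\mu_w<1. \tag{6}$$

*Proof.* (A) A spherical set containing $b$ contains neither $a$ nor $c$. By (2),
$$0<F_S=F_{K+a+c}+F_{K+b}-F_K .$$
By Lemma 1, $F_{K+a+c}\le F_K/(Q_aQ_c)$. Dividing by $F_K$ gives (5).

(B) By Lemma 2, $R_vR_{v'}<1$, so $\mu_v$ is defined. Put
$$\delta_{vw}=\frac1{Q_vQ_w}-\frac{F_{K+v+w}}{F_K}.$$
This is nonnegative by Lemma 1. Applying (4) to both dotted edges gives
$$0<\frac{F_S}{F_K}=\frac{1-R_aR_b}{Q_aQ_b}\cdot\frac{1-R_cR_d}{Q_cQ_d}-\sum_{v\in\{a,b\},\,w\in\{c,d\}}\delta_{vw}. \tag{7}$$

Suppose $v\sim w$. Since $\delta_{vw}$ is symmetric, we may assume $R_v\le R_w$. Lemma 3 gives
$$\delta_{vw}\ge\frac1{Q_w}\Big(\frac1{Q_v}-\frac1{1+R_vQ_w}\Big)=\frac{R_vR_w}{Q_vQ_w\,(1+R_v+R_vR_w)}.$$
By the Cauchy–Schwarz inequality,
$$1+R_v+R_vR_w\le1+\sqrt{R_vR_w}+R_vR_w\le\sqrt{1+R_v+R_v^2}\,\sqrt{1+R_w+R_w^2}.$$
Insert these bounds into (7) and divide by the product on its right side. This gives (6). ∎

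## 5. Proof of Theorem 2

Assume $N\ge n+4$ and $\tau(P)<5/2$. Put $x=2/5$, so that $W_S(x)<\infty$. Lemma 4 gives:

**(E)** If $U$ contains a dotted edge, $|U|\le4$, and $U$ is not the union of two disjoint dotted edges, then $|\partial U|\ge3$.

Call a node of $K$ *isolated* if it has no neighbour in $K$. The following table gives lower bounds for $Q_v$. In each row we delete nodes and lower labels until one of the listed diagrams remains, and then apply Lemma 1.

| hypothesis | position of $v$ | smallest quotient series | $Q_v\ge$ |
|---|---|---|---|
| $\nu_v\ge0$ | $A_1$ | $[2]$ | 1.4 |
| $\nu_v\ge1$ | end of $A_2$ | $[3]$ | 1.56 |
| $\nu_v\ge2$ | middle of $A_3$ | $[3][4]/[2]$ | 1.809 |
| $\nu_v\ge3$ | centre of $D_4$ | $[4]^2[6]/[2]^2$ | 2.233 |
| (α) some neighbour in $K$ is non-isolated, or is joined to $v$ by a dotted edge | end of $A_3$ or $B_2$ | $[4]$ | 1.624 |
| (β) two neighbours in $K$, at least one non-isolated | second node of $A_4$, or node of $\tilde A_2$ | $[4][5]/[2]$ | 1.913 |
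| (γ) two non-isolated neighbours in $K$ | node of $\tilde A_2$ or $\tilde A_3$, or middle of $A_5$ | $\frac1{(1-x)(1-x^2)}$ | 1.984 |

In the last row the displayed series belongs to $\tilde A_2$. The values for $\tilde A_3$ and $A_5$ are $2.119\ldots$ and $2.036\ldots$.

By (F2) there are at least two dotted edges.

### Case A: two dotted edges $ab$ and $bc$ share a node

Let $K=S\setminus\{a,b,c\}$. Applying (E) to $\{a,b\}$, $\{b,c\}$ and $\{a,b,c\}$ gives
$$\nu_a+\nu_b\ge2,\qquad\nu_b+\nu_c\ge2,\qquad\nu_a+\nu_b+\nu_c\ge3 .$$
Up to exchanging $a$ and $c$, the triple $(\nu_a,\nu_b,\nu_c)$ either equals one of
$$(1,2,0),\quad(1,1,1),\quad(2,0,2),$$
or is coordinatewise at least one of the triples in the following table.

| triple | $(0,3,0)$ | $(2,2,0)$ | $(1,2,1)$ | $(2,1,1)$ | $(3,0,2)$ |
|---|---|---|---|---|---|
| $Q_a(1-1/Q_b)Q_c\ge$ | 1.08 | 1.13 | 1.08 | 1.01 | 1.15 |

Each entry contradicts (5). It remains to treat the three exceptional triples.

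Suppose the triple is $(1,2,0)$ or $(1,1,1)$. Then $\partial\{a,b,c\}$ has exactly three nodes, each joined to exactly one of $a,b,c$. Let $w$ be one of them. If its edge to $\{a,b,c\}$ is not dotted, then (E) applies to $\{a,b,c,w\}$ and shows that $w$ is not isolated. So (α) holds for each $v\in\{a,b,c\}$ with $\nu_v\ge1$. The left side of (5) is therefore at least
$$1.624\cdot0.447\cdot1.4>1.01\qquad\text{or}\qquad1.624\cdot0.384\cdot1.624>1.01,$$
respectively. Both contradict (5).

Suppose the triple is $(2,0,2)$, and let $w\in K$ be a neighbour of $a$. Applying (E) to $\{a,b,w\}$ shows that $w$ is not isolated. So (β) holds for $a$, and likewise for $c$. The left side of (5) is at least $1.913^2\cdot\frac27>1.04$, again a contradiction.

### Case B: the dotted edges are pairwise disjoint

Choose two dotted edges $ab$ and $cd$, and let $K=S\setminus\{a,b,c,d\}$. Put $r=\nu_a+\nu_b$ and $r'=\nu_c+\nu_d$. The first four rows of the table for $Q_v$ give the following bounds.

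| $(\nu_v,\nu_{v'})\ge$ | (0,1) | (1,0) | (0,2) | (1,1) | (2,0) | (0,3) | (1,2) | (2,1) | (3,0) |
|---|---|---|---|---|---|---|---|---|---|
| $\mu_v\ge$ | 0.64 | 0.73 | 0.85 | 0.92 | 1.06 | 1.41 | 1.35 | 1.46 | 1.75 |

We also need
$$\begin{aligned}\mu(0.56,\,0.624)&>1.02,&\mu(0.624,\,0.56)&>1.05,\\ \mu(0.4,\,0.913)&>0.96,&\mu(0.4,\,0.984)&>1.04.\end{aligned} \tag{8}$$

*Step 1: exactly one edge joins $\{a,b\}$ to $\{c,d\}$.*

By (E), $r,r'\ge1$. If $r,r'\ge2$, every term of (6) is at least $0.85^2>\frac12$.

If $r=1$, then (E) for $\{a,b,c\}$ and $\{a,b,d\}$ gives $\nu_c,\nu_d\ge1$. Every term of (6) is then at least $0.64\cdot0.92>\frac12$. The case $r'=1$ is symmetric.

So the sum (6) has at most one term. By Lemma 4 it has at least one. Name the nodes so that the joining edge is $bc$. Then
$$\mu_b\mu_c<1. \tag{9}$$

*Step 2: $r=r'=2$.*

Now (E) shows that each of $\{a,b\}$ and $\{c,d\}$ has at least two neighbours in $K$. Hence $r,r'\ge2$ and $\mu_b,\mu_c\ge0.85$. If $r\ge3$ or $r'\ge3$, then $\mu_b\mu_c\ge1.35\cdot0.85>1$, contrary to (9).

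Thus $\{a,b\}$ has exactly two neighbours $w_1,w_2$ in $K$. They are not both isolated, since otherwise $\partial\{a,b,w_1,w_2\}\subset\{c,d\}$, contradicting (E). Likewise, the two neighbours of $\{c,d\}$ in $K$ are not both isolated.

*Step 3: the contradiction.*

By (9) and symmetry, we may assume $\mu_b<1$. This excludes three configurations:

- $(\nu_b,\nu_a)=(2,0)$, where $\mu_b\ge1.06$;
- $(\nu_b,\nu_a)=(1,1)$, where (α) holds for $a$ or $b$, so that $\mu_b>1.02$ by (8);
- $(\nu_b,\nu_a)=(0,2)$ with neither $w_i$ isolated, where (γ) and (8) give $\mu_b>1.04$.

So $(\nu_b,\nu_a)=(0,2)$ and exactly one $w_i$, say $w_2$, is isolated. By (β) and (8), $\mu_b>0.96$.

We have $\partial\{a,b,w_2\}\subset\{w_1,c,d\}$, and (E) forces equality. Since $d$ is not joined to $a$ or $b$, this gives $w_2\sim d$. Next, (E) for $\{a,b,c,w_2\}$ shows that $c$ has a neighbour in $K$. Hence $(\nu_c,\nu_d)=(1,1)$.

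The neighbour $w_2$ of $d$ is isolated, so the neighbour of $c$ in $K$ is not. By (α) and (8), $\mu_c>1.05$. Then $\mu_b\mu_c>0.96\cdot1.05>1$, contradicting (9). This proves Theorem 2. ∎

## 6. Proof of Theorem 1

By Theorem 2 and (F3), only $P_6$, $P_6'$, $P_6''$ and $P_8$ remain. In each case put $K=S\setminus\{a,b\}$.

### 6.1. The polytopes $P_6'$ and $P_6''$ have growth rate at least $5/2$

Let $x=2/5$ and suppose $W_S(x)<\infty$. Then $R_aR_b<1$ by Lemma 2.

For $P_6'$, Lemmas 1 and 3 and the first table of Section 5 give
$$R_a\ge x\,Q(4|\{2,3,5,6\})\ge0.4\cdot1.984,$$
$$R_b\ge x\,Q(6|\{4,5\})\,Q(6'|\{4,5,6\})\ge0.4\cdot1.624\cdot1.984 .$$
So $R_aR_b>1.02$, a contradiction.

For $P_6''$, let $J=\{1,2,3,4\}$, which has type $H_4$. Then $F_J=1/([2][12][20][30])<0.155$. By (3),
$$F_J-F_{J+a}=\frac{x}{[2]^3[3]}-\frac{x^4}{[2]^2[4]}+\omega_{B_3}-\omega_{B_4}>0.085>\tfrac12F_J .$$
Thus $Q(a|J)>2$, and so $R_a>1$. By the symmetry of the diagram, $R_b>1$. This is again a contradiction.

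### 6.2. A convergence test

Let $X$ be a connected spherical diagram with distinct nodes $s,t$. Form $\hat X$ by attaching one new leaf to $s$ and another to $t$, both by dotted edges. With $u=x/(1+x)$, formula (4) gives
$$F_{\hat X}=F_X-uF_{X-s}-uF_{X-t}+u^2F_{X-s-t}. \tag{10}$$

Put $\kappa=1/(1-x^2)$ and $\sigma=\kappa x=u/(1-x)$. For a connected spherical diagram $Y$ with degrees $d_i$, we have
$$F_Y=\kappa\,(1-x)^{|Y|}\,g(Y),\qquad g(Y)=\prod_{d_i>2}(1-x^{d_i})^{-1}.$$

**Lemma 6.** *Suppose that $x\le0.41$, that $X-s$ is connected, and that the right side of (10) is positive. Then $W_{\hat X}(x)<\infty$.*

*Proof.* We have $\sigma<\frac12$. Also $1\le g<2$, because no degree occurs more than twice. Hence $F_X-uF_{X-s}>0$. By Lemma 2, the growth series converges after the leaf at $s$ is attached. A second application of Lemma 2, to the dotted edge at $t$, finishes the proof. ∎

We need the following values.

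| $x=0.4$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | $D_4$ | $D_5$ | $E_6$ |
|---|---|---|---|---|---|---|---|
| $g$ | 1.09645 | 1.10779 | 1.11234 | 1.11417 | 1.05757 | 1.04184 | 1.01545 |

| $x=0.41$ | $A_5$ | $A_6$ | $A_7$ | $D_6$ | $D_7$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $g$ | 1.12355 | 1.12574 | 1.12664 | 1.03990 | 1.03700 | 1.00574 | 1.00083 |

### 6.3. The bound $\tau(P_8)<100/41$

Let $x=0.41$. By Lemma 1 we may raise both labels 5 to $\infty$. Then $K$ and $K+a$ have the form $\hat X$, with $X=A_7$ and $X=E_8$. The diagram $K+b$ is isomorphic to $K+a$. By (10),
$$\frac{F_K}{\kappa(1-x)^7}=g(A_7)-2\sigma g(A_6)+\sigma^2g(A_5)\approx0.2899,$$
$$\frac{F_{K+a}}{\kappa(1-x)^8}=g(E_8)-\sigma g(D_7)-\sigma g(E_7)+\sigma^2g(D_6)\approx0.2467 .$$
By Lemma 6, the series of $K+a$ and $K+b$ converge. Since $2\cdot0.59\cdot0.2466>0.2900$, we have $F_{K+a}+F_{K+b}-F_K>0$. Lemma 2 and (1) give the bound.

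### 6.4. The bound $\tau(P_6)<5/2$

Let $x=0.4$, and raise the labels 5 and 10 to $\infty$. Now $K$, $K+a$ and $K+b$ have the form $\hat X$, with $X=A_5$, $E_6$ and $A_6$. By (10),
$$\frac{F_K}{\kappa(1-x)^5}=g(A_5)-2\sigma g(A_4)+\sigma^2g(A_3)\approx0.3059,$$
$$\frac{F_{K+a}}{\kappa(1-x)^6}=g(E_6)-2\sigma g(D_5)+\sigma^2g(D_4)\approx0.2630,$$
$$\frac{F_{K+b}}{\kappa(1-x)^6}=g(A_6)-\sigma g(A_5)-\kappa\sigma g(A_4)+\kappa\sigma^2g(A_3)\approx0.2525 .$$
Since $0.6\,(0.2629+0.2524)>0.3060$, Lemmas 6 and 2 give $W_S(x)<\infty$.

### 6.5. The bound $\tau(P_6)\ge100/41$

Let $x=0.41$. By Lemma 1 we may lower the label 5 to 3. We keep the label 10. Put $\omega=x^{10}/([2][10])$ and apply (3) to node 7:
$$\begin{aligned}
F_K&=\kappa(1-x)^6\,\big(g(A_6)-\sigma g(A_5)\big)+\omega F_{A_4},\\
F_{K+a}&=\kappa(1-x)^7\,\big(g(E_7)-\sigma g(D_6)\big)+\omega F_{A_5},\\
F_{K+b}&=\kappa(1-x)^7\,\big(g(A_7)-\kappa\sigma g(A_5)\big)+\omega F_{A_4}.
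\end{aligned}$$
The three expressions in large parentheses are approximately $0.5720$, $0.4932$ and $0.4610$. Also $\omega F_{A_5}<0.0002\,\kappa(1-x)^6$. Therefore
$$\frac{F_{K+a}+F_{K+b}-F_K}{\kappa(1-x)^6}<0.59\cdot0.9544+0.0002-0.5719<0 .$$
By (4), the series $W_S(x)$ cannot converge, and (1) gives the bound.

Sections 6.1 and 6.3–6.5 together prove Theorem 1. ∎

## 7. A partial result in dimension seven

By [FT3], there is exactly one compact Coxeter 7-polytope with 11 facets. This polytope $P_7$ is due to Bugaenko. Its diagram consists of a path $1,\dots,7$ with labels $5,3,3,3,3,5$ and four further nodes $a,b,c,d$, with
$$m_{a2}=m_{c4}=m_{b6}=3,\qquad m_{ad}=m_{bd}=4,\qquad m_{ab}=m_{cd}=\infty .$$

**Proposition 7.** *We have $\tau(P_7)<100/29$. Every compact Coxeter $n$-polytope with $N\ge n+8$ facets has growth rate at least $100/29$.*

*Consequently, a compact Coxeter 7-polytope $P\ne P_7$ with $\tau(P)\le\tau(P_7)$ must have 12, 13 or 14 facets.*

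*Proof.* Let $x=0.29$ throughout.

*The upper bound.* Raise both labels 5 of $P_7$ to $\infty$, and let $K=\{1,\dots,7\}$. Formula (10), with $s=6$ and $t=2$, gives the following values.

| $\hat X$ | $X$ | $X-s$ | $X-t$ | $X-s-t$ | $F_{\hat X}$ |
|---|---|---|---|---|---|
| $K$ | $A_5$ | $A_4$ | $A_4$ | $A_3$ | 0.0952 |
| $K+a$ | $A_6$ | $A_5$ | $A_1\times A_4$ | $A_1\times A_3$ | 0.0647 |
| $K+c$ | $E_6$ | $D_5$ | $D_5$ | $D_4$ | 0.0650 |
| $K+a+c$ | $E_7$ | $D_6$ | $A_1\times D_5$ | $A_1\times D_4$ | 0.0440 |
| $K+a+d$ | $B_7$ | $B_6$ | $B_2\times A_4$ | $B_2\times A_3$ | 0.0439 |

All five growth series converge by Lemma 6. Also $F_{K+d}=F_K/[2]\approx0.0738$.

Lemma 2 for the edge $cd$ shows that $W_{S-b}(x)<\infty$, with $F_{S-b}>0.0229$ and $F_{S-a-b}<0.0439$. The diagram $S-a$ is isomorphic to $S-b$. Since $2\cdot0.0229>0.0439$, Lemma 2 for the edge $ab$ gives $W_S(x)<\infty$.

*The lower bound.* Suppose $N\ge n+8$ and $W_S(x)<\infty$. For $\nu_v\ge0,1,\dots,7$ we have, respectively,
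$$Q_v\ge1.29,\ \ 1.374,\ \ 1.489,\ \ 1.654,\ \ 1.901,\ \ 2.162,\ \ 2.498,\ \ 2.932 .$$
The first five bounds come from the stars $A_1,A_2,A_3,D_4,\tilde D_4$ centred at $v$. The others follow from Lemma 3, since each further neighbour multiplies the bound for $R_v$ by $1+x$.

By (F2) there are two dotted edges. Suppose first that they are $ab$ and $bc$. Lemma 4 gives
$$\nu_a+\nu_b\ge6,\qquad\nu_b+\nu_c\ge6,\qquad\nu_a+\nu_b+\nu_c\ge7 .$$
Up to symmetry, $(\nu_a,\nu_b,\nu_c)$ is then coordinatewise at least $(0,7,0)$, $(1,6,0)$, or $(6-j,j,6-j)$ for some $0\le j\le5$. In each case the left side of (5) exceeds $1.01$, the smallest bound occurring at $(1,5,1)$. This is a contradiction.

Suppose instead that the two dotted edges $ab$ and $cd$ are disjoint. Substituting the bounds for $Q_v$ gives $\mu_v>0.8$ when $\nu_v+\nu_{v'}\ge5$, and $\mu_v>1.09$ when $\nu_v+\nu_{v'}\ge6$. In both cases the smallest bound occurs at $\nu_v=0$.

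By Lemma 4, both $\nu_a+\nu_b$ and $\nu_c+\nu_d$ are at least 5, and at least one edge joins $\{a,b\}$ to $\{c,d\}$. If at least two edges join them, the sum (6) exceeds $2\cdot0.8^2>1$. If exactly one does, then $\nu_a+\nu_b$ and $\nu_c+\nu_d$ are at least 6, and the sum exceeds $1.09^2$. Both contradict (6).

The last assertion follows from these two bounds, (F3), and the uniqueness of $P_7$. ∎

## References

- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BK] N. Bredon, R. Kellerhals, Hyperbolic Coxeter groups and minimal growth rates in dimensions four and five, *Groups Geom. Dyn.* 16 (2022), 725–741.
- [Br] N. Bredon, Hyperbolic Coxeter groups of minimal growth rates in higher dimensions, *Canad. Math. Bull.* 66 (2023); arXiv:2111.09208.
- [Bu] V. O. Bugaenko, Arithmetic crystallographic groups generated by reflections, and reflective hyperbolic lattices, *Adv. Soviet Math.* 8 (1992), 33–55.
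- [E1] F. Esselmann, *Über kompakte hyperbolische Coxeter-Polytope mit wenigen Facetten*, Universität Bielefeld, 1994.
- [E2] F. Esselmann, The classification of compact hyperbolic Coxeter $d$-polytopes with $d+2$ facets, *Comment. Math. Helv.* 71 (1996), 229–242.
- [FT1] A. Felikson, P. Tumarkin, On hyperbolic Coxeter polytopes with mutually intersecting facets, *J. Combin. Theory Ser. A* 115 (2008), 121–146.
- [FT2] A. Felikson, P. Tumarkin, Coxeter polytopes with a unique pair of non-intersecting facets, *J. Combin. Theory Ser. A* 116 (2009), 875–902.
- [FT3] A. Felikson, P. Tumarkin, On $d$-dimensional compact hyperbolic Coxeter polytopes with $d+4$ facets, *Trans. Moscow Math. Soc.* (2008), 105–151.
- [GZ] L. Guo, F. Zheng, Dimension bounds for finite-volume hyperbolic Coxeter polytopes, arXiv:2611.01795.
- [Hi] E. Hironaka, The Lehmer polynomial and pretzel links, *Canad. Math. Bull.* 44 (2001), 440–451.
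- [Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
- [Ka] I. M. Kaplinskaja, Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces, *Math. Notes* 15 (1974), 88–91.
- [KK] R. Kellerhals, A. Kolpakov, The minimal growth rate of cocompact Coxeter groups in hyperbolic 3-space, *Canad. J. Math.* 66 (2014), 354–372.
- [La] F. Lannér, On complexes with transitive groups of automorphisms, *Comm. Sém. Math. Univ. Lund* 11 (1950), 1–71.
- [Mc] J. Mcleod, Compact hyperbolic Coxeter six-dimensional polytopes with ten facets, arXiv:2608.02894.
- [Te] T. Terragni, On the growth of a Coxeter group, *Groups Geom. Dyn.* 10 (2016), 601–618.
- [Tu] P. Tumarkin, Compact hyperbolic Coxeter $n$-polytopes with $n+3$ facets, *Electron. J. Combin.* 14 (2007), R69.
- [V] E. B. Vinberg, Hyperbolic reflection groups, *Russian Math. Surveys* 40 (1985), 31–75.
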